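\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tc}{{\rm TC}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{\LARGE Complementability of isometric copies of $\ell_1$ in
vector-valued transportation cost spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
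\maketitle

\begin{abstract}
Ostrovska and Ostrovskii proved that a real transportation cost
(Lipschitz-free) space containing $\ell_1$ isometrically also
contains a $1$-complemented isometric copy of $\ell_1$. We prove
this for the space $\tc(X,E)$ of $E$-valued transportation
problems, where $X$ is any infinite metric space and $E$ is any
real or complex Banach space. We also determine all pairs $(X,E)$
for which such copies exist. For real $E$, a $1$-complemented
isometric copy of $\ell_1$ is present for every infinite $X$
unless the unit ball of $E$ is a finite-dimensional polytope. In
that case, and also for complex scalars, the answer is the same as
for real scalars.
\end{abstract}

{\small\noindent{\bf Keywords.} Complemented subspace,
Lipschitz-free space, polyhedral space, projective tensor product,
transportation cost}

{\small\noindent{\bf 2020 Mathematics Subject Classification.}
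Primary: 46B04; Secondary: 46B20, 46B28, 46B85}

\section{Introduction}

This paper concerns the isometric structure of transportation cost
spaces, also called Arens--Eells or Lipschitz-free spaces, when
the transported quantity is a vector. For the history of the
scalar theory, see \cite[Section 1.6]{OO19}. For the vector-valued
spaces, see \cite{BLR18,GPR17}.

We first fix the notation. Let $(X,d)$ be a metric space with a
base point $O$, and put $|x|=d(x,O)$. Let $E\ne\{0\}$ be a real or
complex Banach space, and let $\T$ be the set of scalars of
modulus one. An \emph{$E$-valued transportation problem} is a
finitely supported function $u:X\to E$ with sum zero. A
\emph{plan} for $u$ is a representation
\[u=\sum_{k=1}^n(\1_{x_k}-\1_{y_k})e_k,\qquad x_k,y_k\in X,\quad e_k\in E,\]
and its \emph{cost} is $\sum_k d(x_k,y_k)\|e_k\|$. The infimum of
the costs is a norm, and $\tc(X,E)$ denotes the completion. Thus
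$\tc(X,\R)$ is the usual space $\tc(X)$, and $\tc(X,E)$ is the
projective tensor product $\tc(X)\widehat\otimes_\pi E$. A
Lipschitz map $f:X\to E^*$ acts on it by $f(u)=\sum_x\la
f(x),u(x)\ra$. This identifies $\tc(X,E)^*$ isometrically with the
space of Lipschitz maps $X\to E^*$ vanishing at $O$. Subspaces,
isometries and projections are linear over the scalar field of
$E$, and $\ell_1$ is taken over the same field.

For infinite $X$, the space $\tc(X)$ always contains a
complemented \emph{isomorphic} copy of $\ell_1$ \cite{CDW16,HN17},
and so does $\tc(X,E)$ \cite{BLR18}. The isometric problem is more
delicate. Its finite-dimensional version is treated in
\cite{KMO20}. To state the results closest to ours, we say that
$X$ satisfies \emph{condition} (T), for ``touching balls'', if
there are a set $Y=\{x_i,y_i\}_{i=1}^\infty\subset X$, with all
listed points distinct, and a function $r:Y\to[0,\infty)$ such
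that
\begin{equation}\label{E:T}
r(a)+r(b)\le d(a,b)\quad(a,b\in Y,\ a\ne b),\qquad
r(x_i)+r(y_i)=d(x_i,y_i).
\end{equation}

\begin{theorem}[{\cite[Lemma 4]{CJ17}}]\label{T:CJ}
If $X$ satisfies {\rm (T)}, then $\tc(X)$ has a $1$-complemented
subspace isometric to $\ell_1$.
\end{theorem}

\begin{theorem}[\cite{OO20}]\label{T:Match}
The space $\ell_1$ embeds isometrically into $\tc(X)$ exactly when
$X$ has an infinite sequence of disjoint pairs such that, for each
$n$, the first $n$ pairs form a perfect matching of least total
length on their $2n$ points.
\end{theorem}

\begin{theorem}[\cite{OO22}]\label{T:OO}
Whenever $\ell_1$ embeds isometrically into $\tc(X)$, it also
embeds isometrically as a $1$-complemented subspace.
\end{theorem}

The hypothesis of Theorem \ref{T:OO} can fail. It does so for $\N$
with the bounded metric $d(k,n)=1+\frac1n$ and with the unbounded
metric $d(k,n)=k+n-\frac1k$, where $k<n$; see \cite[Remark
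10]{CJ17} and \cite{OO20}.

Our main result has Theorem \ref{T:OO} as the case $E=\R$.

\begin{theorem}\label{T:Main}
Let $X$ be an infinite metric space and $E$ any real or complex
Banach space. If $\tc(X,E)$ contains an isometric copy of
$\ell_1$, then it contains a $1$-complemented one.
\end{theorem}

We obtain it from a complete description of the relevant pairs
$(X,E)$. Call $E$ \emph{polytopal} if its unit ball is the
absolutely convex hull of a finite set. Call $E$ \emph{conical} if
$\dim E<\infty$ and each unit vector $\ph\in E^*$ has a
neighborhood on which
\begin{equation}\label{E:Con}
\|\psi\|=\max\{|\la\psi,e\ra|:\ \|e\|=\la\ph,e\ra=1\}.
\end{equation}
For real scalars, \eqref{E:Con} is the quasi-polyhedrality of
$E^*$ in the sense of Amir and Deutsch \cite{AD72}.

\begin{theorem}\label{T:Class}
For an infinite metric space $X$ and a real or complex Banach
space $E\ne\{0\}$, the following are equivalent.
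\begin{enumerate}[{\rm (a)}]
\item $\tc(X,E)$ contains an isometric copy of $\ell_1$.
\item $\tc(X,E)$ contains a $1$-complemented isometric copy of
$\ell_1$ spanned by vectors of the form $(\1_{x_i}-\1_{y_i})e_i$.
\item At least one of the following holds: $X$ satisfies {\rm (T)};
$E$ is not conical; $X$ is unbounded and $E$ is not polytopal.
\end{enumerate}
\end{theorem}

\begin{remark}
Polytopal spaces are conical, since their dual norm is a maximum
of finitely many functions $|\la\cdot,e_k\ra|$. For real spaces
the converse is classical (cf.\ \cite{Kle59,AD72}). Indeed,
suppose that extreme points $\ph_n\ne\ph$ of the dual ball
converge to $\ph$. Then \eqref{E:Con} gives $\|2\ph_n-\ph\|\le1$
for large $n$, which contradicts the extremality of $\ph_n$. Hence
the dual ball is a polytope, and so is the ball of $E$.
\end{remark}

\begin{corollary}
Let $X$ be an infinite metric space.
\begin{enumerate}[{\rm (i)}]
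\item If $E$ is real and not polytopal, or if $\dim E=\infty$, then
$\tc(X,E)$ contains a $1$-complemented isometric copy of $\ell_1$.
\item If $E$ is polytopal, in particular for the complex space
$\tc(X,\mathbb C)$, each of {\rm (a)} and {\rm (b)} holds if and
only if $\tc(X)$ contains the real $\ell_1$ isometrically.
\end{enumerate}
\end{corollary}

\begin{remark}
Theorem \ref{T:Main} fails for finite $X$. If $X$ has two points,
then $\tc(X,C[0,1])=C[0,1]$, which contains $\ell_1$ isometrically
and has no complemented copy of it. Nor can $\ell_1$ be replaced
by $\ell_1(\omega_1)$. For $\N$ with its usual metric,
$\tc(\N,\ell_\infty)=\ell_1(\ell_\infty)$ contains
$\ell_1(\omega_1)$ isometrically. However, all operators
$\ell_\infty\to\ell_1(\omega_1)$ are compact, so all operators
$\ell_1(\ell_\infty)\to\ell_1(\omega_1)$ have separable range.
\end{remark}

\begin{remark}\label{R:Branch}
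The proof of Theorem \ref{T:Match}, on which Theorem \ref{T:OO}
rests, finds a fixed edge that carries a definite amount in a
sequence of almost optimal plans. Such an edge need not exist,
even for complex scalars. Let $X=\{a_0,a_1,a_2\}\cup\{p_n\}_{n\ge1}$,
with distances $d(a_k,a_l)=2$, $d(a_k,p_n)=1+\frac1n$ and
$d(p_m,p_n)=1$ between distinct points. Let
$u=\sum_k\omega^k\1_{a_k}$, where $\omega$ is a primitive cube
root of unity. Plans branching at $p_n$ give $\|u\|\le3$. The
function $f(a_k)=\bar\omega^k$, $f(p_n)=0$ has $f(u)=3$ and
$|f(x)-f(y)|<d(x,y)$ for all $x\ne y$. So the amount on every
fixed edge tends to zero. Branching points which leave every
finite set are the main difficulty below. Our proof uses neither
Theorems \ref{T:Match} and \ref{T:OO} nor linear programming.
\end{remark}

For complex spaces the third possibility in (c) cannot be omitted.

\begin{example}
There is a two-dimensional complex space which is conical but not
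polytopal.
\end{example}

Let $K=\{0\}\cup\{\pm n^{-1}+\sqrt{-1}\,n^{-3}:n\in\N\}$, and let
$E^*$ be $\mathbb C^2$ with the norm $\|(a,b)\|=\max_{w\in
K}|a+bw|$. For $\zeta\in\mathbb C$, the mean of
$|w-\zeta|^2-|\zeta|^2$ over $w=\pm t+\sqrt{-1}\,t^3$ is
$t^2+t^6-2t^3\im\zeta$, which is positive for small $t>0$. Hence,
if $b\ne0$, the set $M\subset K$ on which the maximum is attained
omits $0$, and $K\setminus M$ is compact. If $b=0$, then $M=K$. In
both cases the maximum for every nearby vector is attained on $M$,
which is \eqref{E:Con}. On the other hand, the unit ball of $E$
has the face $\{1\}\times\conv K$. As $K$ lies on the graph of the
strictly convex function $|t|^3$, this face has infinitely many
pairwise non-proportional extreme points.

\section{Proof of Theorem \ref{T:Class}}

The implication (b)$\Rightarrow$(a) is trivial. Both
(c)$\Rightarrow$(b) and (a)$\Rightarrow$(c) depend on the
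structure of metric spaces failing (T), so we begin with it.

\subsection{Metric spaces failing condition (T)}

\begin{lemma}\label{L:Asymp}
Let $Y=\{x_i,y_i\}_{i=1}^\infty\subset X$, with all listed points
distinct, and let $r:Y\to\R$. Put $w(a,b)=d(a,b)-r(a)-r(b)$.
Suppose that $w(x_i,y_i)\le0$ for all $i$ and that, for each $a\in
Y$ and $\ep>0$, we have $w(a,b)>-\ep$ for all but finitely many
$b\in Y$. Then $X$ satisfies {\rm (T)}.
\end{lemma}

\begin{proof}
We first arrange \eqref{E:T} with a real-valued $r$. If $Y$ has no
infinite family of disjoint pairs on which $w<0$, it suffices to
delete finitely many of the pairs $\{x_i,y_i\}$. Otherwise, choose
from such a family, inductively, pairs $\{x_i',y_i'\}$ with
$w(x_i',y_i')=-2\ep_i<0$ so that $w(a,b)>-\ep_i$ whenever $a$ is
in the $i$-th pair and $b$ is in a later one. Decreasing $r$ by
$\ep_i$ on the $i$-th pair gives \eqref{E:T} for these pairs.

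Now, on each pair $\{x,y\}$ with $r(x)<0$, put $r'(x)=0$ and
$r'(y)=d(x,y)$. Elsewhere put $r'=r$. For every $a$ there is $a^*$
in the same pair with $r'(a)\le r(a^*)-d(a,a^*)$: take $a^*=y$ on
a modified pair and $a^*=a$ otherwise. For $a,b$ in different
pairs,
\[r'(a)+r'(b)\le d(a^*,b^*)-d(a,a^*)-d(b,b^*)\le d(a,b).\]
So $r'\ge0$ satisfies \eqref{E:T}.
\end{proof}

The next lemma is essentially contained in the proofs of
\cite[Theorem 5 and Lemma 7]{CJ17} and \cite[Theorem 2.1]{OO20}.

\begin{lemma}\label{L:Gromov}
If $X$ fails {\rm (T)}, there are $\sigma,C>0$ such that
\begin{equation}\label{E:G}
d(x,y)\ge\sigma\quad\text{and}\quad d(x,y)\ge|x|+|y|-C\qquad(x\ne y).
\end{equation}
\end{lemma}

\begin{proof}
We apply Lemma \ref{L:Asymp} three times. If $X$ has a Cauchy
sequence of distinct points, pair its consecutive terms and let
$r$ be the distance to its limit in the completion. If there is no
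such sequence, but $0<d(x_i,y_i)\to0$, we may assume that all
these points are distinct and that $\{x_i\}$ is separated. Then
take $r=d(x_i,y_i)/2$ on the $i$-th pair and discard finitely many
pairs. This proves the first inequality.

Suppose that $\gamma_i=|x_i|+|y_i|-d(x_i,y_i)\to\infty$ with
$x_i\ne y_i$. Since $|x_i|,|y_i|\ge\gamma_i/2$, we may assume that
all the points are distinct. Take $r(a)=|a|-\gamma_i/2$ on the
$i$-th pair. For fixed $a$ and for $b$ in the $j$-th pair,
$d(a,b)-r(b)\ge\gamma_j/2-|a|\to\infty$, and Lemma \ref{L:Asymp}
applies again.
\end{proof}

Let $\cW$ be a filter on a set $S$. ``Almost all $s$'' means all
$s$ in some member of $\cW$. A family $(x_s)$ in $X$
\emph{escapes} if, for each $x\in X$, we have $x_s\ne x$ for
almost all $s$. A \emph{cluster point} of a family is its limit
along an ultrafilter containing $\cW$.

An \emph{edge family} consists of points $z_s\ne p_s$ of $X$ and
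real numbers $\alpha_s,\beta_s$ with
$\alpha_s+\beta_s=d_s:=d(z_s,p_s)$. We call it \emph{regular} if
the following limits along $\cW$ exist and are finite, where $x$
runs over all points of the family:
\begin{align*}
Z(x)&=\lim(d(x,z_s)-\alpha_s),&P(x)&=\lim(d(x,p_s)-\beta_s),\\
A&=\lim(Z(z_s)-\alpha_s),&B&=\lim(P(z_s)-\alpha_s),\\
B'&=\lim(Z(p_s)-\beta_s),&D&=\lim(P(p_s)-\beta_s).
\end{align*}

\begin{remark}\label{R:Bdd}
Assume \eqref{E:G}, and let each of $(z_s)$, $(p_s)$ be constant
or escaping. Suppose that either $\beta_s=|p_s|$, or $\beta_s=0$
and $(p_s)$ is bounded. Then $\alpha_s-|z_s|$ and $\beta_s-|p_s|$
are bounded, so the expressions defining $Z(x)$ and $P(x)$ are
bounded in $s$. If these limits exist, then $Z(x)-|x|$ and
$P(x)-|x|$ are bounded in $x$ by \eqref{E:G}. Hence the
expressions defining $A,B,B',D$ are bounded too.
\end{remark}

The following is our key metric lemma.

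\begin{lemma}\label{L:Key}
Let $X$ fail {\rm (T)}, and consider a regular edge family in which
both $(z_s)$ and $(p_s)$ escape.
\begin{enumerate}[{\rm (i)}]
\item If $B,B'\ge0$ and $-A\le2q\le D$, then $R=\min\{Z+q,P-q\}$
satisfies $R(z_s)+R(p_s)<d_s$ for almost all $s$.
\item If $B,B'\ge0$ and $A+D>0$, then $P(z_s)+Z(p_s)<d_s$ for almost
all $s$. Consequently $B=B'=0$.
\item If $\beta_s\equiv0$ and $A,B\ge0$, then $P(z_s)<d_s$ for almost
all $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $\alpha_s,\beta_s$ by $\alpha_s-q,\beta_s+q$ turns
$Z,P,A,D$ into $Z+q$, $P-q$, $A+2q$, $D-2q$ and leaves $B,B'$
unchanged.

(i) We may thus assume that $q=0$ and $A,D\ge0$. If the conclusion
fails, the set where $R(z_s)+R(p_s)\ge d_s$ meets every member of
$\cW$, and we restrict $\cW$ to this set. Let $\beta_s'$ be the
point of the nonempty interval $[d_s-R(z_s),R(p_s)]$ nearest to
$\beta_s$, and let $\alpha_s'=d_s-\beta_s'$. Then $\alpha_s'\le
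R(z_s)$ and $\beta_s'\le R(p_s)$. Since
\[R(z_s)-\alpha_s\to\min\{A,B\}\ge0,\qquad
R(p_s)-\beta_s\to\min\{B',D\}\ge0,\]
we have $\beta_s'-\beta_s\to0$. Choose $s_1,s_2,\dots$ inductively
so that the points $z_{s_j},p_{s_j}$ are all distinct and
\[d(x,z_{s_j})-\alpha'_{s_j}>R(x)-1/j,\qquad
d(x,p_{s_j})-\beta'_{s_j}>R(x)-1/j\]
for all $x$ in the earlier pairs. Lemma \ref{L:Asymp} with
$r(z_{s_j})=\alpha'_{s_j}$ and $r(p_{s_j})=\beta'_{s_j}$ gives (T),
a contradiction.

(ii) After a shift we may assume that $A,D>0$. Apply (i) with
$q=0$. The number $R(z_s)+R(p_s)-d_s$ is the minimum of four
expressions. Three of them have the positive limits $A+B'$, $A+D$
and $B+D$. So the fourth, $P(z_s)+Z(p_s)-d_s$, is negative for
almost all $s$. Its limit is $B+B'$.

(iii) The function $Z$ is $1$-Lipschitz, so $Z(z_s)-d_s\le
Z(x)+d(x,z_s)-d_s$. In the limit, $0\le A\le2Z(x)$. Thus $Z\ge0$
and $B'\ge0$. Also $D\ge\sigma$, because $(p_s)$ escapes. Now
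apply (ii).
\end{proof}

\subsection{The implication (c)$\Rightarrow$(b)}

\begin{lemma}\label{L:Proj}
Let $m_i=(\1_{x_i}-\1_{y_i})e_i/d(x_i,y_i)$ with $\|e_i\|=1$.
Suppose that maps $f_i:X\to E^*$ satisfy $f_i(m_i)=1$ and that
$\sum_{i\le n}\theta_if_i$ is $1$-Lipschitz for all $n$ and all
$\theta_i\in\T$. Then {\rm (b)} holds.
\end{lemma}

\begin{proof}
We have $\sum_i|f_i(u)|\le\|u\|$ for all $u$. Since $\|m_i\|\le1$,
this gives $f_j(m_i)=0$ for $j\ne i$. So the contractions
$(t_i)\mapsto\sum_i t_im_i$ and $u\mapsto(f_i(u))_i$ compose to
the identity of $\ell_1$.
\end{proof}

\begin{lemma}\label{L:Dir}
If $E$ is not polytopal, there are unit vectors $e_i\in E$,
$\ph_i\in E^*$ with $\la\ph_i,e_i\ra=1$ and numbers
$\delta_i,t_{ij}>0$ such that
\begin{equation}\label{E:Dir}
\|\theta\ph_i+t\ph_j\|\le t+1-\delta_i\qquad(i<j,\ \theta\in\T,\ t\ge t_{ij}).
\end{equation}
If $E$ is not conical, one can take $t_{ij}=1$.
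\end{lemma}

\begin{proof}
Suppose first that $E$ is not conical. By the triangle inequality
it is enough to treat $t=1$. We may also ignore the vectors $e_i$.
Indeed, by the Bishop--Phelps theorem, each $\ph_j$ can afterwards
be replaced by a norm-attaining unit functional within
$\frac14\min_{i\le j}\delta_i$ of it, at the price of halving the
$\delta_i$.

If there are unit vectors $\psi_n\to\psi$ in $E^*$ with
$\max_\theta\|\theta\psi_n+\psi\|<2$ for all $n$, a sufficiently
sparse subsequence of $(\psi_n)$ works. Otherwise, by the
Hahn--Banach theorem, each unit $\ph\in E^*$ has a neighborhood in
which every $\psi$ admits $\xi\in E^{**}$ with
\[\|\xi\|=\xi(\ph)=1,\qquad|\xi(\psi)|=\|\psi\|.\]
As $E$ is not conical, this forces $\dim E=\infty$. Let $G_1$ be a
separable infinite-dimensional closed subspace of $E^*$. By
Mazur's theorem on the density of smooth points, some unit
$\ph_1\in G_1$ has a unique norming functional $\xi_1\in G_1^*$.
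Hence there is $\delta_1\in(0,1)$ such that
$\|\psi\|=|\xi_1(\psi)|$ whenever $\psi\in G_1$ and
$\|\psi-\ph_1\|\le\delta_1$. For every unit $\psi\in
G_2:=\ker\xi_1$ and $\theta\in\T$,
\[\|\theta\ph_1+\psi\|\le\|\ph_1+\delta_1\bar\theta\psi\|+1-\delta_1=2-\delta_1.\]
Repeat the argument in $G_2$ to obtain $\ph_2$, and so on.

It remains to consider a finite-dimensional non-polytopal $E$. The
smooth points of the dual sphere are dense in it. If their norming
vectors formed a finite set modulo $\T$, then $E$ would be
polytopal. So there are smooth points $\ph_i$ whose norming
vectors $e_i$ are pairwise non-proportional. We may assume that
$e_i\to e$, where $e$ is proportional to no $e_i$. Then
$\sup_{j>i}|\la\ph_i,e_j\ra|=1-2\delta_i$ with $\delta_i>0$. By
smoothness at $\ph_j$, the function $\|\theta\ph_i+t\ph_j\|-t$
decreases to $\re\theta\la\ph_i,e_j\ra$ as $t\to\infty$. The
convergence is uniform in $\theta$ by Dini's theorem, and
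\eqref{E:Dir} follows.
\end{proof}

\begin{proof}[Proof of {\rm (c)$\Rightarrow$(b)}]
If $X$ satisfies (T), we use the construction of \cite[Lemma
4]{CJ17}. The functions $g_a=\max\{r(a)-d(\cdot,a),0\}$, $a\in Y$,
are $1$-Lipschitz and are positive on disjoint sets. If
$g_a(x)>0$, $g_b(y)>0$ and $a\ne b$, then $g_a(x)+g_b(y)\le
d(x,y)$. Hence $\sum_a|g_a(x)-g_a(y)|\le d(x,y)$ for all $x,y$.
Fix unit vectors with $\la\ph,e\ra=1$, and apply Lemma
\ref{L:Proj} with $e_i=e$ and $f_i=(g_{x_i}-g_{y_i})\ph$.

Now let $X$ fail (T), so that \eqref{E:G} holds. Take
$e_i,\ph_i,\delta_i,t_{ij}$ from Lemma \ref{L:Dir}, and put
$\rho(x)=\inf_{y\ne x}d(x,y)$. It suffices to find disjoint pairs
$Y_i=\{x_i,y_i\}$ and a function $r$ on their union such that
\begin{gather}
0\le r\le\rho,\qquad r(x_i)+r(y_i)=d(x_i,y_i),\label{E:r1}\\
\|\theta r(a)\ph_i+r(b)\ph_j\|\le d(a,b)\quad
(a\in Y_i,\ b\in Y_j,\ i<j,\ \theta\in\T).\label{E:r2}
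\end{gather}
Lemma \ref{L:Proj} then applies with
$f_i=(r(x_i)\1_{x_i}-r(y_i)\1_{y_i})\ph_i$.
\medskip

\noindent{\bf Case 1: $X$ is bounded.} Then $E$ is not conical,
and we take $t_{ij}=1$. Put
\[L=\sup_{F\text{ finite}}\ \inf\{d(x,y):x,y\in X\setminus F,\ x\ne y\}\in[\sigma,\infty).\]
We first find disjoint pairs satisfying \eqref{E:r1} and
$\limsup_i\max_{Y_i}r\le L/2$. Suppose that, for some $\ep>0$, we
have $\rho>L/2+\ep$ outside a finite set. Then take disjoint pairs
outside this set with $d(x_i,y_i)\le L+\ep/i$, and let
$r=d(x_i,y_i)/2$ on $Y_i$. Otherwise there are distinct points
$v_n$ with $\limsup\rho(v_n)\le L/2$. Choose a finite $F$ outside
which all distances exceed $3L/4$. For large $n$, the infimum
$\rho(v_n)$ is attained at a point of $F$, and we may assume that
this point does not depend on $n$. Thus
$d(v_m,v_n)\le\rho(v_m)+\rho(v_n)$, and we can pair consecutive
terms and choose $r$ satisfying \eqref{E:r1}.

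Take $\ep_i>0$ with $(L/2+\ep_i)(2-\delta_i)\le L-\ep_i$. Pass to
a subsequence of the pairs such that, on $\bigcup_{j\ge i}Y_j$, we
have $r\le L/2+\ep_i$ and all nonzero distances are at least
$L-\ep_i$. By convexity, the left side of \eqref{E:r2} is at most
$(L/2+\ep_i)(2-\delta_i)$, and \eqref{E:r2} follows.
\medskip

\noindent{\bf Case 2: $X$ is unbounded.} We claim that there are
pairs $x\ne y$ with
\begin{equation}\label{E:Far}
d(x,y)\le\rho(x)+\rho(y)
\end{equation}
and with $\min\{|x|,|y|\}$ arbitrarily large. If not, there are
distinct points $v_i\ne O$ with $d(v_i,v_j)>\rho(v_i)+\rho(v_j)$
for all $i\ne j$. For $s=(i,n)\in\N^2$, put $z_s=v_i$ and
$\beta_s=0$, and choose $p_s\ne v_i$ with $d_s<\rho(v_i)+1/n$. As
$\rho(v_i)\le|v_i|$, \eqref{E:G} gives $|p_s|\le C+1$. Fix a free
ultrafilter $\cU$ on $\N$, and let $\cW$ be the ultrafilter on
$\N^2$ with $\lim_{\cW}=\lim_{i,\cU}\lim_{n,\cU}$.

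If $p_s=p$ for almost all $s$, then $d(v_i,p)=\rho(v_i)$ for
infinitely many $i$, contradicting the triangle inequality. So
$(p_s)$ escapes, and the family is regular by Remark \ref{R:Bdd}.
We have $Z(v_i)\ge\rho(v_i)$ and $P(v_i)\ge\rho(v_i)$, whence
$A,B\ge0$. By Lemma \ref{L:Key}(iii), $P(v_i)\le\rho(v_i)$ for
infinitely many $i$. This is again a contradiction, since
$d(v_i,v_j)\le P(v_i)+P(v_j)$. The claim is proved.

On a pair satisfying \eqref{E:Far} with $|x|,|y|>C$, put
$r(x)=\rho(x)$ and $r(y)=d(x,y)-\rho(x)$. By \eqref{E:G}, we have
$|a|-C\le r(a)\le\rho(a)\le|a|$ for $a=x,y$. We can therefore
choose disjoint pairs $Y_j$ inductively so that $r(b)\ge
C/\delta_j$ and $r(b)\ge t_{ij}r(a)$ for all $b\in Y_j$, $a\in
Y_i$, $i<j$. Then \eqref{E:Dir} gives
\[\|\theta r(a)\ph_i+r(b)\ph_j\|\le r(b)+(1-\delta_i)r(a)\le|a|+|b|-C\le d(a,b).\qedhere\]
\end{proof}

\subsection{The implication (a)$\Rightarrow$(c)}

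Throughout this subsection $X$ fails (T) and $\dim E<\infty$. By
\eqref{E:G}, every finitely supported transportation problem
satisfies
\[\|u\|\le\sum_x|x|\,\|u(x)\|\le\Big(1+\frac C\sigma\Big)\|u\|,
\qquad\sum_x\|u(x)\|\le\frac2\sigma\|u\|.\]
So the elements of $\tc(X,E)$ are absolutely summable functions on
$X$, and norm convergence implies convergence in $\ell_1(X,E)$. We
say that $f:X\to E^*$ \emph{norms} a unit vector $u$ if $f$ is
$1$-Lipschitz, $f(O)=0$ and $f(u)=1$.

The next lemma says that almost optimal plans use either a fixed
edge or escaping branching points, as in Remark \ref{R:Branch}.

\begin{lemma}\label{L:Star}
Let $\|u\|=1$ and $u(a)\ne0$. Then there are an ultrafilter $\cU$
on a set $S$, an integer $N$ bounded in terms of $\dim E$, extreme
points $e^1,\dots,e^N$ of the unit ball of $E$, and points $p_s$,
$z_s^1=a,z_s^2,\dots,z_s^N$ $(s\in S)$ in a bounded countable
subset of $X$, such that $z_s^k\ne p_s$ and
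\begin{equation}\label{E:Tight}
\lim_{\cU}\big(\la f(z_s^k)-f(p_s),e^k\ra-d(z_s^k,p_s)\big)=0
\end{equation}
for all $k$ and all $f$ norming $u$. Moreover, one of the
following holds.
\begin{enumerate}[{\rm (I)}]
\item $S$ is a singleton and $N=1$.
\item $(p_s)$ escapes, $|p_s|\le C+1$, and $\sum_k\lambda^ke^k=0$
for some $\lambda^1,\dots,\lambda^N>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose finitely supported $u_n\to u$ and plans for them whose
costs tend to $1$. Collecting the terms on each edge, we get
finitely supported antisymmetric functions $J_n:X\times X\to E$
with
\[u_n(x)=\sum_yJ_n(x,y),\qquad\sum_{x,y}d(x,y)\|J_n(x,y)\|\to2.\]
All points chosen below occur in the supports of the $J_n$, and so
lie in a countable set. For $f$ norming $u$, put
\[\Delta_f(x,y,b)=d(x,y)\|b\|-\re\la f(x)-f(y),b\ra\ge0.\]
Since $f(u_n)\to1$, we have $\sum_{x,y}\Delta_f(x,y,J_n(x,y))\to0$.

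By Carath\'eodory's theorem, each $b\ne0$ is a combination of at
most $\dim_\R E+1$ extreme points of the unit ball, with positive
coefficients of sum $\|b\|$. Then $\Delta_f(x,y,b)$ is the same
combination of the values of $\Delta_f(x,y,\cdot)$ at these
points. Note also that it suffices to verify \eqref{E:Tight} for
real parts, because $f$ is $1$-Lipschitz and the distances
involved are bounded.

Suppose that $J_n(a,p)\not\to0$ for some $p$. A subsequence
converges to some $b\ne0$, and $\Delta_f(a,p,b)=0$ for all $f$
norming $u$. Any extreme point in the decomposition of $b$ yields
(I).

Suppose now that $J_n(a,p)\to0$ for all $p$. Let $S$ be the set of
triples $s=(\ep,F,\mathcal F)$, where $\ep>0$, $F\subset X$ is
finite, and $\mathcal F$ is a finite set of maps norming $u$.
Direct $S$ by decreasing $\ep$ and increasing $F,\mathcal F$, and
let $\cU$ be an ultrafilter containing all tails.

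Fix $s$ and a finite $F'\supset F\cup\{a\}$ with $\sum_{p\notin
F'}\|u(p)\|<\ep$. Put
\[Q_n(p)=\sum_zd(z,p)\|J_n(z,p)\|+\frac1\ep\Big(\|u_n(p)\|+
\sum_{f\in\mathcal F}\sum_z\Delta_f(z,p,J_n(z,p))\Big).\]
For large $n$ we have $\sum_{p\notin F'}Q_n(p)<4$ and
$\sum_{p\notin F'}\|J_n(a,p)\|>\|u(a)\|/2$. Hence some
$p=p_s\notin F'$ satisfies $J_n(a,p)\ne0$ and $Q_n(p)\le
K\|J_n(a,p)\|$, where $K=8/\|u(a)\|$. The vectors
$b_z=J_n(z,p)/\|J_n(a,p)\|$ satisfy $\|b_a\|=1$ and
\begin{equation}\label{E:Loc}
\sum_zd(z,p)\|b_z\|\le K,\quad\Big\|\sum_zb_z\Big\|\le K\ep,\quad
\sum_z\sum_{f\in\mathcal F}\Delta_f(z,p,b_z)\le K\ep.
\end{equation}
The summands are positively homogeneous in $b_z$. By
Carath\'eodory's theorem for cones in $E\times\R^2$, we may
multiply the $b_z$, $z\ne a$, by nonnegative numbers so that the
three sums are unchanged and at most $m=\dim_\R E+2$ of these
vectors remain nonzero. List the remaining terms as
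$(z_s^k,b_s^k)$, $1\le k\le m+1$, starting with $(a,b_a)$ and
adding terms $(a,0)$ if needed.

As $\|b_s^k\|\le K/\sigma$, the limits $b^k=\lim_{\cU}b_s^k$
exist, with $\|b^1\|=1$ and $\sum_kb^k=0$. Discard the indices
with $b^k=0$. For the others, $d(z_s^k,p_s)\le2K/\|b^k\|$ on a
member of $\cU$, to which we restrict $S$. All points then lie in
a bounded set, and \eqref{E:Loc} gives
$\lim_{\cU}\Delta_f(z_s^k,p_s,b^k)=0$ for every $f$ norming $u$.
Decompose each $b^k$ into extreme points, repeating $z_s^k$
accordingly. This gives \eqref{E:Tight} and
$\sum_k\lambda^ke^k=0$.

The family $(p_s)$ escapes by construction. Finally, for any $f$
norming $u$,
\[\sum_k\lambda^k(|z_s^k|+|p_s|-C)\le\sum_k\lambda^kd(z_s^k,p_s)
=\re\sum_k\lambda^k\la f(z_s^k),e^k\ra+o(1).\]
The right side is at most $\sum_k\lambda^k|z_s^k|+o(1)$. So
$|p_s|\le C+1$ after one more restriction of $S$.
\end{proof}

For a unit vector $e\in E$, put $\Phi(e)=\{\ph\in
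E^*:\|\ph\|=\la\ph,e\ra=1\}$.

\begin{lemma}\label{L:Coh}
Let $E$ be conical and let $(e_i)$ be a sequence of extreme points
of its unit ball. After passing to a subsequence, there are
$\omega_i\in\T$ with $\omega_i\to1$ such that, for each $i$,
\[\kappa_{ij}:=\sup_{\ph\in\Phi(e_j)}|\la\ph,e_i\ra-\omega_i\bar\omega_j|
\longrightarrow0\qquad(j\to\infty).\]
If $E$ is polytopal, one can have $\kappa_{ij}=0$ for all $i,j$.
\end{lemma}

\begin{proof}
In the polytopal case we may assume that $e_i=\omega_ie$ with
$\omega_i\to1$, and the assertion is clear. In general, we may
assume that $e_j\to e$ and, by Blaschke's selection theorem, that
$\Phi(e_j)$ converges in the Hausdorff metric to a nonempty
compact convex set $\Phi\subset\Phi(e)$.

Fix $\ph\in\Phi$, and take $\ph_j\in\Phi(e_j)$ with $\ph_j\to\ph$.
Let $M=\{x\in E:\|x\|=|\la\ph,x\ra|=1\}$. By \eqref{E:Con}, the
function $H(\psi)=\max_{x\in M}\re\la\psi,x\ra$ equals $\|\psi\|$
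on an open neighborhood of $\ph$. For large $j$, the convex
function $H-\re\la\cdot,e_j\ra$ therefore has a local minimum $0$
at $\ph_j$, and so it is nonnegative everywhere. Thus $e_j\in\conv
M$, and $e_j\in M$ by extremality. We have shown that
$q_j(\ph):=|\la\ph,e_j\ra|^2-1=0$ for all large $j$, depending on
$\ph$.

The $q_j$ belong to the finite-dimensional space of real
polynomials of degree at most $2$ on $E^*$. So the span of
$\{q_j:j\ge n\}$ is the same for all $n\ge n_0$. Consequently,
every $q_i$ with $i\ge n_0$ vanishes on all of $\Phi$. For such
$i$, the set $\{\la\ph,e_i\ra:\ph\in\Phi\}$ is a convex subset of
$\T$, hence a single point $\omega_i$. As $e_i\to e$, we have
$\omega_i\to1$. The Hausdorff convergence now gives
$\kappa_{ij}\to0$.
\end{proof}

\begin{proof}[Proof of {\rm (a)$\Rightarrow$(c)}]
Assume that (c) fails. Thus $X$ fails (T), $E$ is conical, and
either $X$ is bounded or $E$ is polytopal. Suppose that
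$(u_i)\subset\tc(X,E)$ is isometrically equivalent to the unit
vector basis of $\ell_1$. We shall reach a contradiction.
\medskip

\noindent{\bf Step 1: reduction to scalar functions.} By linear
independence, only finitely many $u_i$ are supported in any given
finite set. Passing to a subsequence, we find distinct $a_i$ with
$u_i(a_i)\ne0$. Apply Lemma \ref{L:Star} to each $(u_i,a_i)$, and
denote the resulting objects by $S_i,\cU_i,e_i^k,\lambda_i^k$,
with the $S_i$ disjoint. We may assume that $N$ and the
alternative (I) or (II) are the same for all $i$. We may also
assume that, for each $k$, the sequence $(e_i^k)_i$ satisfies the
conclusion of Lemma \ref{L:Coh}, with numbers $\omega_i^k$ and
$\kappa_{ij}^k$.

Let $\cW$ be the filter on $S=\bigcup_iS_i$ consisting of the sets
$W$ such that $W\cap S_i\in\cU_i$ for all large $i$. If a function
on $S$ has an iterated limit $\lim_{i\to\infty}\lim_{\cU_i}$, this
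is its limit along $\cW$. Passing to a subsequence and shrinking
the $S_i$, we may assume that each of the families $(p_s)$,
$(z_s^k)$ is constant or escapes along $\cW$. The family $(z_s^1)$
escapes, and in case (II) so does $(p_s)$.

Put $\beta_s=|p_s|$ in case (I) and $\beta_s=0$ in case (II). Only
countably many points are involved. So, by Remark \ref{R:Bdd} and
a diagonal argument, we may assume that all $N$ edge families
$(z_s^k,p_s)$ are regular. Their data carry the superscript $k$,
which is omitted when $k$ is fixed. Note that $P$ and $D$ do not
depend on $k$.

For any sequence $(\theta_j)$ in $\T$, the Hahn--Banach theorem
gives a $1$-Lipschitz $f:X\to E^*$ with $f(O)=0$ and
$f(u_j)=\theta_j$ for all $j$. Fix $i$ and $k$, and put
\[g(x)=\bar\omega_i^k\la f(x),e_i^k\ra,\qquad
\eta_s=\theta_j\bar\omega_j^k\quad(s\in S_j).\]
Then $g$ is $1$-Lipschitz, and
\begin{equation}\label{E:Scal}
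g(z_s)-g(p_s)=\eta_sd_s+o(1)\quad\text{both along $\cW$ and along $\cU_i$.}
\end{equation}
Indeed, $\bar\theta_jf$ norms $u_j$. By \eqref{E:Tight}, the
quotient $\bar\theta_j(f(z_s)-f(p_s))/d_s$ converges along $\cU_j$
to an element of $\Phi(e_j^k)$. Hence
\[\lim_{\cU_j}|g(z_s)-g(p_s)-\eta_sd_s|\le\kappa_{ij}^k\lim_{\cU_j}d_s.\]
The right side vanishes if $j=i$ or if $E$ is polytopal. If $X$ is
bounded, it tends to $0$ as $j\to\infty$.
\medskip

\noindent{\bf Step 2: alternating signs.} Fix $i,k$, take
$\theta_j=(-1)^{j-i}\omega_j^k$, and let $h=\re g$. Then
$\eta_s=\pm1$, with $\eta_s=1$ on $S_i$. Put
$c_s=h(p_s)+\eta_s\beta_s$, so that
\begin{equation}\label{E:c}
h(p_s)=c_s-\eta_s\beta_s,\qquad h(z_s)=c_s+\eta_s\alpha_s+o(1).
\end{equation}
The $c_s$ are bounded. This is clear in case (II). In case (I) it
follows from
\[0\le\eta_sc_s=\eta_sh(z_s)-d_s+|p_s|+o(1)\le C+o(1).\]
Let $(1,c_+)$ and $(-1,c_-)$ be cluster points of $(\eta_s,c_s)$.
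Since $h$ is $1$-Lipschitz, \eqref{E:c} gives
\begin{equation}\label{E:ZP}
Z\ge\max\{c_+-h,\ h-c_-\},\qquad P\ge\max\{h-c_+,\ c_--h\}.
\end{equation}
Evaluate these inequalities at $z_s$ and $p_s$, and let
$(\eta_s,c_s)\to(1,c_+)$. We obtain
\begin{equation}\label{E:ABD}
B,B'\ge0,\qquad A\ge c_+-c_-,\qquad D\ge c_--c_+.
\end{equation}
In particular, $A+D\ge0$.
\medskip

\noindent{\bf Step 3: case (I) is impossible.} Here $S=\N$ and
$z_i=a_i$. By \eqref{E:Scal}, the function $h$ constructed in Step
2 for the index $i$ satisfies $h(z_i)-h(p_i)=d_i$ exactly.

Suppose that $(p_i)$ is constant. Then $d(a_i,a_j)\le d_i+d_j$.
Also, $h(a_i)-h(a_j)=d_i+d_j+o(1)$ as $j\to\infty$ with $j-i$ odd.
Hence $\lim_j(d(a_i,a_j)-d_j)$, which exists by regularity, is at
least $d_i$. Lemma \ref{L:Asymp}, applied to the pairs
$\{a_{2i-1},a_{2i}\}$ with $r(a_i)=d_i$, gives (T), a
contradiction.

Suppose that $(p_i)$ escapes. By \eqref{E:ZP}, $P(z_i)+Z(p_i)\ge
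d_i$ for every $i$. So Lemma \ref{L:Key}(ii) forces $A+D=0$. Then
\eqref{E:ABD} gives $c_--c_+=D$, whichever $i$ is used in Step 2.
With $q=D/2$, \eqref{E:ZP} becomes
\[R=\min\{Z+q,P-q\}\ge\Big|h-\frac{c_++c_-}2\Big|.\]
Thus $R(z_i)+R(p_i)\ge d_i$ for every $i$, contrary to Lemma
\ref{L:Key}(i).
\medskip

From now on we are in case (II), so $\beta_s=0$ and
$\alpha_s^k=d_s^k$.
\medskip

\noindent{\bf Step 4: $A^k\ge0$ for all $k$.} Observe first that,
for each $k$,
\begin{equation}\label{E:Dich}
B^k=0\quad\text{or}\quad A^k=-D.
\end{equation}
If $(z_s^k)$ is constant, then $B^k=0$ by definition. If it
escapes, use \eqref{E:ABD} and Lemma \ref{L:Key}(ii).

Choose $(\theta_j)$ having every element of $\T$ as a
subsequential limit, and take $f$ as in Step 1. Let
$\cC\subset\T\times E^*$ be the set of cluster points of the
family $(\theta_j,f(p_s))$, $s\in S_j$. Since $(p_s)$ is bounded,
$\cC$ is compact and its first projection is all of $\T$. Fix $i$
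so large that $|\arg\omega_i^k|<\pi/4$ for all $k$, and put
$\tau_k(v)=\bar\omega_i^k\la v,e_i^k\ra$. By (II),
\begin{equation}\label{E:Bal}
\sum_k\lambda_i^k\omega_i^k\tau_k=0.
\end{equation}

Fix $k$ for the moment, so that $g=\tau_k\circ f$. Recall that
$\omega_j^k\to1$. For $(\theta,v)\in\cC$, the Lipschitz condition
and \eqref{E:Scal} give
\begin{equation}\label{E:ZP2}
P(x)\ge|g(x)-\tau_k(v)|,\qquad Z(x)\ge\re\bar\theta(\tau_k(v)-g(x)).
\end{equation}
Let also $(\theta',v')\in\cC$. Apply the first inequality, with
$v'$ in place of $v$, at $x=p_s$ and at $x=z_s$. Passing to the
limit along an ultrafilter defining $(\theta,v)$, we get
\begin{equation}\label{E:DB}
D\ge|\tau_k(v-v')|,\qquad B^k\ge\re\bar\theta\,\tau_k(v-v').
\end{equation}
Next, for each $s$ choose $v_s$ with $(-\eta_s,v_s)\in\cC$. The
second inequality in \eqref{E:ZP2} and \eqref{E:Scal} give
\[Z(z_s)-d_s\ge\re\bar\eta_s(g(p_s)-\tau_k(v_s))+o(1).\]
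Along the same ultrafilter, we obtain $v''$ such that
\begin{equation}\label{E:A}
(-\theta,v'')\in\cC,\qquad A^k\ge\re\bar\theta\,\tau_k(v-v'').
\end{equation}

These estimates imply that
\begin{equation}\label{E:Mon}
\re\bar\theta\,\tau_k(v'-v)\ge0\qquad
\text{for all $k$ and all }(\theta,v),(\theta',v')\in\cC.
\end{equation}
Indeed, if $B^k=0$, this is contained in \eqref{E:DB}. Otherwise
$A^k=-D$ by \eqref{E:Dich}. Then $\re\bar\theta\,\tau_k(v''-v)\ge
D$ by \eqref{E:A}, while $|\tau_k(v''-v')|\le D$ by \eqref{E:DB}.

For real scalars, $\omega_i^k=1$. So \eqref{E:Bal} and
\eqref{E:Mon} show that $\tau_k(v')=\tau_k(v)$ for all $k$ and all
$(\theta,v),(\theta',v')\in\cC$. For complex scalars, let
$\theta'=\sqrt{-1}\,\theta$ and $\zeta_k=\bar\theta\,\tau_k(v'-v)$.
Using \eqref{E:Mon} in both orders, we get $\re\zeta_k\ge0$ and
$\im\zeta_k\le0$. Hence the nonzero numbers among the
$\omega_i^k\zeta_k$ lie in the open half-plane
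$-3\pi/4<\arg\zeta<\pi/4$. By \eqref{E:Bal}, all $\zeta_k$ vanish.
Applying this twice, we pass from $\theta$ to $-\theta$.

Thus, for either field, $\tau_k(v)=\tau_k(v'')$ whenever
$(\theta,v),(-\theta,v'')\in\cC$. Now \eqref{E:A} gives $A^k\ge0$.
\medskip

\noindent{\bf Step 5: case (II) is impossible.} If $z_s^k\equiv
z$, then $A^k=-2P(z)\le-2\sigma$. So, by Step 4, all the families
$(z_s^k)$ escape, and Lemma \ref{L:Key}(iii) applies to each of
them. After discarding finitely many $i$, we have
\begin{equation}\label{E:Cen}
P(z_s^k)<d_s^k\quad\text{for $\cU_i$-almost all $s$, for every $i$ and $k$.}
\end{equation}
Put $r_i=\lim_{\cU_i}d_s^1$. Then $P(a_i)\le r_i$, and therefore
\begin{equation}\label{E:Up}
d(a_i,a_j)\le P(a_i)+P(a_j)\le r_i+r_j.
\end{equation}

Fix $i$, and take $f$ corresponding to $\theta_i=\omega_i^1$ and
$\theta_j=-\omega_j^1$ for $j\ne i$. Let $v$ be a cluster point of
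$f(p_s)$ along $\cW$, and let $\tilde v=\lim_{\cU_i}f(p_s)$. Note
that $\|f(x)-v\|\le P(x)$. By \eqref{E:Tight} and \eqref{E:Cen},
for every $k$,
\[\re\bar\theta_i\la\tilde v-v,e_i^k\ra
=\lim_{\cU_i}\big(\re\bar\theta_i\la f(z_s^k)-v,e_i^k\ra-d_s^k\big)\le0.\]
Since $\sum_k\lambda_i^ke_i^k=0$ with positive coefficients, all
these numbers vanish. For $k=1$ this says that
$h=\re\bar\theta_i\la f(\cdot)-v,e_i^1\ra$ satisfies $h(a_i)=r_i$.

Along an ultrafilter defining $v$ we have $h(p_s)\to0$, and so
$h(z_s^1)+d_s^1\to0$ by \eqref{E:Scal}. As $h$ is $1$-Lipschitz,
\[\lim_{j\to\infty}(d(a_i,a_j)-r_j)=Z^1(a_i)\ge h(a_i)=r_i.\]
This holds for every $i$. Together with \eqref{E:Up}, it allows us
to apply Lemma \ref{L:Asymp} to the pairs $\{a_{2i-1},a_{2i}\}$
with $r(a_i)=r_i$. Hence $X$ satisfies (T). This contradiction
completes the proof of Theorem \ref{T:Class}, and with it that of
Theorem \ref{T:Main}.
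\end{proof}

\begin{small}
\begin{thebibliography}{99}

\bibitem{AD72} D.~Amir, F.~Deutsch, Suns, moons, and
quasi-polyhedra, {\it J. Approx. Theory}, {\bf 6} (1972),
176--201.

\bibitem{BLR18} J.~Becerra Guerrero, G.~L\'opez-P\'erez, A.~Rueda
Zoca, Octahedrality in Lipschitz-free Banach spaces, {\it Proc.
Roy. Soc. Edinburgh Sect. A}, {\bf 148} (2018); {\tt
arXiv:1512.03558}.

\bibitem{CDW16} M.~C\'uth, M.~Doucha, P.~Wojtaszczyk, On the
structure of Lipschitz-free spaces, {\it Proc. Amer. Math. Soc.},
{\bf 144} (2016); {\tt arXiv:1505.07209}.

\bibitem{CJ17} M.~C\'uth, M.~Johanis, Isometric embedding of
$\ell_1$ into Lipschitz-free spaces and $\ell_\infty$ into their
duals, {\it Proc. Amer. Math. Soc.}, {\bf 145} (2017); {\tt
arXiv:1604.04131}.

\bibitem{GPR17} L.~Garc\'ia-Lirola, C.~Petitjean, A.~Rueda Zoca,
On the structure of spaces of vector-valued Lipschitz functions,
{\it Studia Math.}, {\bf 239} (2017); {\tt arXiv:1606.05999}.

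\bibitem{HN17} P.~H\'ajek, M.~Novotn\'y, Some remarks on the
structure of Lipschitz-free spaces, {\it Bull. Belg. Math. Soc.
Simon Stevin}, {\bf 24} (2017); {\tt arXiv:1606.03926}.

\bibitem{KMO20} S.\,S.~Khan, M.~Mim, M.\,I.~Ostrovskii, Isometric
copies of $\ell_\infty^n$ and $\ell_1^n$ in transportation cost
spaces on finite metric spaces, in: {\it The Mathematical Legacy
of Victor Lomonosov}, De Gruyter, 2020; {\tt arXiv:1907.01155}.

\bibitem{Kle59} V.~Klee, Some characterizations of convex
polyhedra, {\it Acta Math.}, {\bf 102} (1959), 79--107.

\bibitem{OO19} S.~Ostrovska, M.\,I.~Ostrovskii, Generalized
transportation cost spaces, {\it Mediterr. J. Math.}, {\bf 16}
(2019), Paper No.~157.

\bibitem{OO20} S.~Ostrovska, M.\,I.~Ostrovskii, On relations
between transportation cost spaces and $\ell_1$, {\it J. Math.
Anal. Appl.}, {\bf 491} (2020); {\tt arXiv:1910.03625}.

\bibitem{OO22} S.~Ostrovska, M.\,I.~Ostrovskii, Complementability
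of isometric copies of $\ell_1$ in transportation cost spaces,
{\tt arXiv:2212.12818}.

\end{thebibliography}
\end{small}

\end{document}
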